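\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\gb}{\overline{g}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[A differential equation for the volume of ACHE manifolds]
{A differential equation for the volume\\
and the Gauss-Bonnet-Chern formula\\ for ACHE $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Herzlich's renormalized Gauss-Bonnet-Chern formula
for asymptotically complex hyperbolic Einstein ({\sc ache}) $4$-manifolds, by
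reading it off the equilibrium of a linear differential system. The
coefficient of the torsion in the formula is corrected.
\end{abstract}
\maketitle

\section{Introduction.}

An asymptotically real hyperbolic Einstein manifold has infinite volume, but
the volume of large domains has an asymptotic expansion, whose constant term
is the {\sl renormalized volume} \cite{graham}. In dimension $4$,
M.~T.~Anderson found this number in the boundary term of the
Gauss-Bonnet-Chern formula \cite{anderson}.

The {\sl complex} hyperbolic counterpart is due to M.~Herzlich
\cite{herzlich}. The renormalized volume now depends on a contact form at
infinity, and a local correction is needed to get an invariant of the metric.
His proof inserts the full second order expansion of the metric, obtained with
O.~Biquard in \cite{bh}, into the boundary term. It also takes from \cite{bh}
the second order term of the curvature, the fact that the formally
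undetermined part of the metric does not contribute, and the convergence of
the interior integral.

This note gives a proof that needs none of these computations. The results
are the following; definitions are in the next section.

\begin{theo}\label{theo1}
Let $(M,g)$ be an {\sc ache} $4$-manifold with boundary at infinity $X$, and
let $\eta$ be a compatible contact form on $X$. In a K\"ahler gauge associated
to $\eta$, the volume of the coordinate balls satisfies
\[ \vol B(r) = v_2\,\e^{2r} + v_1\,\e^{r} + V + o(1). \]
The renormalized volume $V=V(\eta)$ depends only on the pair $(g,\eta)$.
\end{theo}

\begin{theo}\label{theo2}
Let $R$ and $\tau$ be the Tanaka-Webster curvature and torsion of $\eta$, and
set
\[ T(\eta) = \int_X\left(\frac{R^2}{16}-|\tau|^2\right)\eta\wedge d\eta ,
\qquad \mathcal{V} = \frac32\,V(\eta) - T(\eta). \]
Then $|W|^2-\frac1{24}\Scal^2$ is integrable on $M$, and
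\[ \chi(M) = \frac{1}{8\pi^2}\int_M\left(|W|^2-\frac1{24}\Scal^2\right)
+\frac{1}{4\pi^2}\,\mathcal{V}. \]
In particular, $\mathcal{V}$ depends on $g$ only.
\end{theo}

\begin{cor}
The conformal anomaly is local: for two compatible contact forms,
$V(\hat\eta)-V(\eta)=\frac23\left(T(\hat\eta)-T(\eta)\right)$.
\end{cor}

Theorem \ref{theo2} differs from \cite[Theorem 1.2]{herzlich} by one constant:
the coefficient of $|\tau|^2$ is printed there as $\frac52$ instead of $1$.
That value cannot be kept, as an explicit example in the Appendix confirms.

The idea is best seen on a family of {\sl parallel} hypersurfaces
$S(r)=\partial B(r)$, with shape operator $A$, in a $4$-manifold with
$\Ric=-\frac32 g$. The Gauss-Bonnet-Chern formula is then an exact
differential equation for the volume:
\begin{multline}\label{ode}
\tfrac14(\partial_r-2)(\partial_r-1)(\partial_r+1)(2\partial_r+3)\vol B(r)\\
= 4\pi^2\chi(B(r)) - \frac12\int_{B(r)}\left(|W|^2-\frac1{24}\Scal^2\right)
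+\int_{S(r)}\det\left(A-\half\right).
\end{multline}
The operator on the left kills $\e^{2r}$ and $\e^r$, and multiplies constants
by $\frac32$. On the right, $\frac12$ is a {\sl double} eigenvalue of the
limit of $A$ at infinity. The determinant is therefore quadratically small,
and the first order term of the metric is enough to find the limit of its
integral. The same remark, applied to $W^+$, makes the interior integral
converge. The coordinate spheres of the K\"ahler gauge are not exactly
parallel; this adds one constant, which their Levi form determines.

From \cite{bh} we use only the existence and general shape of the K\"ahler
gauge, which enters the definition of $V$, and the first order term of the
metric. The use of the Riccati equation in the boundary term goes back to
Anderson \cite{anderson}, and the variation formulas below are those of
R.~Reilly \cite{reilly}, written for an Einstein manifold. For
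K\"ahler-Einstein metrics, N.~Seshadri obtained a version of Theorem
\ref{theo2} in the geodesic gauge, by computing the conformal anomaly and
applying invariant theory \cite{seshadri}; it is compared with ours in Remark
\ref{rem-geo}.

\section{Definitions and notations.}

Let $(X^3,H,J_0)$ be a compact strictly pseudoconvex CR manifold. A compatible
contact form $\eta$ has a Reeb field $\xi$ and gives the metric
$\gamma=d\eta(\cdot,J_0\cdot)$ on $H$. The torsion $\tau$ is a symmetric
endomorphism of $H$ which anticommutes with $J_0$. We write $\pm|\tau|$ for
its eigenvalues, so that $|\tau|=|\tau^1_{\bar1}|$ in a coframe with
$d\eta=i\theta^1\wedge\theta^{\bar1}$. The curvature and the torsion will
appear only through the symmetric endomorphism
\[ P=\frac R4-J_0\tau \quad\text{of } H,\qquad
\det P=\frac{R^2}{16}-|\tau|^2 . \]

Let $M$ be a $4$-manifold which, outside a compact set, is identified with
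$]r_0,+\infty[\times X$. On this end, set
\[ g_0=dr^2+\e^{2r}\eta^2+\e^r\gamma,\qquad g_1=g_0-2\gamma(P\cdot,\cdot). \]
A tensor is $O(\e^{-\delta r})$ if it and all its covariant derivatives have
$g_0$-norm bounded by multiples of $\e^{-\delta r}$. The symbol $o(\cdot)$
involves no derivatives. An Einstein metric $g$ on $M$ is {\sc ache} if
$g=g_0+O(\e^{-\delta r})$ for some $\delta>0$; then $\Ric=-\frac32g$ and
$\frac1{24}\Scal^2=\frac32$. Norms and determinants of Weyl tensors are those
of endomorphisms of $2$-forms.

Here is the part of \cite[\S\S 3--5]{bh} that we need (see also
\cite[\S 2]{herzlich}), with the formal series truncated.

\begin{theo}[\cite{bh}]\label{gauge}
For each $\eta$ there are, on $]r_0,+\infty[\times X$, a metric $\gb$ and a
$\gb$-orthogonal almost complex structure $J$, whose components in the frames
$(\partial_r,\e^{-r}\xi,\e^{-r/2}h,\e^{-r/2}J_0h)$, with $h$ a local unit
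section of $H$, are smooth functions of
$(\e^{-r/2},x)\in[0,\varepsilon[\times X$, and such that:
\begin{enumerate}
\item[(a)] $J\partial_r=\e^{-r}\xi$, and $J$ preserves $H$, where it tends to
$J_0$;
\item[(b)] $\nabla^{\gb}J$ and $\Ric^{\gb}+\frac32\gb$ are $O(\e^{-5r/2})$;
\item[(c)] $\gb=g_1+O(\e^{-3r/2})$ and
$\gb(\partial_r,\partial_r)=1+O(\e^{-2r})$.
\end{enumerate}
If $g$ is {\sc ache} with boundary at infinity $X$, then after pulling back by
a diffeomorphism inducing the identity on $X$,
\begin{enumerate}
\item[(d)] $g=\gb+O(\e^{-3r/2})$, and $g=\gb+\e^{-r}k+o(\e^{-2r})$ for some
bounded trace-free symmetric form $k$ on $H$.
\end{enumerate}
\end{theo}

When (d) holds, $g$ is said to be in a {\sl K\"ahler gauge} associated to
$\eta$. We write $S(r)=\{r\}\times X$, and $B(r)$ for the compact domain that
it bounds. Let $N=|dr|^{-1}$, so that $\nu=N\nabla r$ is the outer unit normal
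of $S(r)$. By (d), the functions $N$ of $g$ and $\gb$ agree up to a factor
$1+o(\e^{-2r})$, and so do the two volume forms. By (c), for both metrics,
\begin{equation}\label{lapse}
N=1+\e^{-2r}N_2+o(\e^{-2r})
\end{equation}
with the same function $N_2$ on $X$. We set $n=\int_XN_2\,\eta\wedge d\eta$.

Finally, $\varpi$ is the volume form of $S(r)$, $A=\nabla\nu$ its shape
operator, $\sigma_j$ the $j$-th elementary symmetric function of the
eigenvalues of $A$ (with $\sigma_0=1$), and $K$ the Jacobi operator: for a
unit tangent vector $e$ of $S(r)$, $\langle Ke,e\rangle$ is the sectional
curvature of $\nu\wedge e$. Our four unknowns are
\[ v(r)=\vol B(r),\qquad m_j(r)=\int_{S(r)}\sigma_j\,\varpi\quad(j=0,1,2). \]

\section{Proof of Theorems \ref{theo1} and \ref{theo2}.}

We fix $\eta$ and a K\"ahler gauge, write $T=T(\eta)$, and begin with three
elementary facts.

\smallskip

{\flushleft\bf Fact 1.} For $g_1$, the shape operator is $1$ on $\xi$ and
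$\frac12(1-2\e^{-r}P)^{-1}$ on $H$. The Riccati equation $K=-\partial_rA-A^2$
gives $K=-1$ on $\xi$ and $K=-\frac14+O(\e^{-2r})$ on $H$. Hence, for $g$ as
well as for $\gb$, in the splitting $\mathbb{R}\xi\oplus H$,
\begin{equation}\label{AK}
A=\begin{pmatrix}1&0\\0&\frac12+\e^{-r}P\end{pmatrix}+O(\e^{-3r/2}),\qquad
K=-\begin{pmatrix}1&0\\0&\frac14\end{pmatrix}+O(\e^{-3r/2}),
\end{equation}
and $\varpi=\e^{2r}(1+O(\e^{-r}))\,\eta\wedge d\eta$. In particular
$\det(A-\frac12)=\frac12\e^{-2r}\det P+O(\e^{-5r/2})$, so that
\begin{equation}\label{det}
\int_{S(r)}\det\left(A-\half\right)\varpi=\half T+o(1).
\end{equation}

{\flushleft\bf Fact 2.} The spheres move with normal speed $N$. Along the
normal flow, $\varpi'=N\sigma_1\varpi$ and
$A'=-\operatorname{Hess}^{S(r)}N-N(A^2+K)$, while $\sigma_1'=\tr A'$ and
$\sigma_2'=\tr((\sigma_1-A)A')$. The Hessian terms have zero integral, since
$\sigma_1-A$ is divergence-free by the Codazzi and Einstein equations. Using
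$\tr K=-\frac32$, $\tr A^2=\sigma_1^2-2\sigma_2$ and
$\sigma_1\tr A^2-\tr A^3=\sigma_1\sigma_2-3\sigma_3$, we get
\begin{equation}\label{var}
\begin{aligned}
v'&=\int_{S(r)}N\varpi, &\quad
m_1'&=\int_{S(r)}N\left(2\sigma_2+\tfrac32\right)\varpi,\\
m_0'&=\int_{S(r)}N\sigma_1\,\varpi, &
m_2'&=\int_{S(r)}N\left(3\sigma_3+\tfrac32\sigma_1+\tr AK\right)\varpi .
\end{aligned}
\end{equation}

{\flushleft\bf Fact 3.} For an Einstein metric, the Gauss-Bonnet-Chern formula
(see \cite[(1.16)]{anderson}) reads
\[ 4\pi^2\chi(B(r))=\frac12\int_{B(r)}\left(|W|^2+\frac1{24}\Scal^2\right)
+\int_{S(r)}\Big(2\sigma_3+\sum_{i=1}^3\lambda_i\sec(e_i^\perp)\Big)\varpi, \]
where $e_i$ are the principal directions, $\lambda_i$ the principal
curvatures, and $e_i^\perp\subset TS(r)$. In an Einstein $4$-manifold,
orthogonal planes have equal sectional curvatures, so the sum is $\tr AK$.
Thus
\begin{equation}\label{gbc}
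\int_{S(r)}(2\sigma_3+\tr AK)\,\varpi=E(r)-\tfrac32v(r),
\end{equation}
where $E(r)=4\pi^2\chi(M)-\frac12\int_{B(r)}(|W|^2-\frac32)$.

\medskip

{\flushleft\bf Step 1: the interior integral converges.} Orient the end by
$J$, and identify both $\Lambda^+$ and $\Lambda^-$ with $TS(r)$ by contraction
with $\sqrt2\,\nu$. As $g$ is Einstein, $K=\frac12(W^++W^-)-\frac12$. On a
K\"ahler surface with $\Scal=-6$, the tensor $W^+$ is parallel, equal to $-1$
on the K\"ahler form and to $\frac12$ on its orthogonal complement. By (a),
(b) and (d), it follows that for $g$
\[ W^+=\diag\left(-1,\half,\half\right)+O(\e^{-3r/2}),\qquad
\nabla W^+=O(\e^{-3r/2}), \]
in the same splitting as in \eqref{AK}. Comparing with $K$, we find
$W^-=O(\e^{-3r/2})$, so $|W^-|^2$ is integrable.

Let $f=|W^+|^2-\frac32$ and $\Delta=\tr\nabla^2$. Derdzi\'nski's formula for
Einstein $4$-manifolds (\cite{derdzinski}, \cite[16.73]{besse}) is
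\[ \Delta|W^+|^2=2|\nabla W^+|^2+\Scal\,|W^+|^2-36\det W^+ . \]
Since $W^+$ is trace-free, $\det(W^+-\frac12)=\det W^++\frac14(f+1)$, and the
formula becomes
\[ (\Delta-3)f=2|\nabla W^+|^2-36\det\left(W^+-\half\right)=O(\e^{-3r}). \]
Now $|dr|\to1$ and $\Delta r\to2$, so
$(\Delta-3)\e^{-5r/2}=(-\frac74+o(1))\,\e^{-5r/2}$. For $r_1$ and then $C$
large enough, the functions $u_\pm=C\e^{-5r/2}\pm f$ are positive on $S(r_1)$,
tend to $0$ at infinity, and satisfy $\Delta u_\pm\leq3u_\pm$ for $r\geq r_1$.
They cannot have a negative minimum, hence $|f|\leq C\e^{-5r/2}$. Therefore
$|W|^2-\frac32$ is integrable, and $E(r)$ has a limit $E$.

\medskip

{\flushleft\bf Step 2: the differential system.} By \eqref{lapse}, if a
function $\varphi$ tends uniformly to a constant $\varphi_\infty$, then
$\int_{S(r)}N\varphi\,\varpi=\int_{S(r)}\varphi\,\varpi+n\varphi_\infty+o(1)$.
By \eqref{AK}, the factors of $N$ in $v'$, $m_0'$, $m_1'$, $m_2'$ tend to $1$,
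$2$, $4$, $\frac52$ respectively. The last of these factors can be rewritten
as
\[ 3\sigma_3+\tfrac32\sigma_1+\tr AK=(2\sigma_3+\tr AK)
+\det\left(A-\half\right)+\tfrac18+\tfrac54\sigma_1+\half\sigma_2 . \]
With \eqref{det} and \eqref{gbc}, the formulas \eqref{var} become a closed
system:
\begin{equation}\label{system}
\begin{aligned}
v'&=m_0+n+o(1),\\
m_0'&=m_1+2n+o(1),\\
m_1'&=\tfrac32m_0+2m_2+4n+o(1),\\
m_2'&=-\tfrac32v+\tfrac18m_0+\tfrac54m_1+\half m_2
+E+\half T+\tfrac52n+o(1).
\end{aligned}
\end{equation}
It has the form $Y'=LY+b+o(1)$, with $L$ and $b$ constant, and the
characteristic polynomial of $L$ is
\[ x^4-\half x^3-4x^2+\half x+3=(x-2)(x-1)(x+1)\left(x+\tfrac32\right). \]
By variation of constants, a solution of a scalar equation
$y'=\lambda y+c+o(1)$ with $\lambda$ real and non-zero is of the form
$C\e^{\lambda r}-c/\lambda+o(1)$. Diagonalizing $L$, we obtain
\[ Y=\e^{2r}Y_2+\e^rY_1+Y_0+o(1),\qquad LY_0+b=0 . \]
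The first component is the expansion of Theorem \ref{theo1}. The first three
rows of $LY_0+b=0$ give $Y_0=(V,-n,-2n,-\frac54n)$, and the fourth one is then
\begin{equation}\label{main}
E=\tfrac32V-\half T+\tfrac34n .
\end{equation}
Note also that $v'=m_0+n+o(1)$ has no constant term in its expansion.

\medskip

{\flushleft\bf Step 3: the value of $n$.} In this step all quantities refer to
$\gb$, which has the same $n$ as $g$. Let $e$ be a unit vector in $H$, so that
$(J\nu,e,Je)$ is an orthonormal frame of $S(r)$, and let
$\kappa=\langle Ae,e\rangle+\langle AJe,Je\rangle$. We compute the constant
term in the expansion of $\int_{S(r)}N\kappa\,\varpi$ in two ways.

By (a), the form $\alpha=\langle J\nu,\cdot\rangle=-N\,dr\circ J$ equals
$N\e^r\eta$. By (b),
\[ d\alpha(e,Je)=\langle JAe,Je\rangle-\langle JAJe,e\rangle+O(\e^{-5r/2})
=\kappa+O(\e^{-5r/2}). \]
So on $S(r)$ we have
$(\kappa+O(\e^{-5r/2}))\,\varpi=\alpha\wedge d\alpha
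=N^2\e^{2r}\eta\wedge d\eta$, and the constant term is $3n$.

On the other hand, write $\langle AJ\nu,J\nu\rangle=1+a$. By \eqref{AK},
$a=O(\e^{-3r/2})$, $\kappa=1+O(\e^{-r})$, and
\[ \sigma_1=1+a+\kappa,\qquad
\sigma_2=(1+a)\kappa+\left(\half\kappa-\tfrac14+\e^{-2r}\det P\right)
+O(\e^{-5r/2}), \]
the last bracket coming from the determinant of the $H$-block. Eliminating
$a$,
\[ \kappa=\left(2\sigma_2+\tfrac32\right)-2\sigma_1+1-2\e^{-2r}\det P
+O(\e^{-5r/2}). \]
By (b), the formulas \eqref{var} for $m_0'$ and $m_1'$ hold for $\gb$ up to
$o(1)$, whence
\[ \int_{S(r)}N\kappa\,\varpi=(m_1-2m_0)'+\int_{S(r)}N\varpi-2T+o(1). \]
The first term on the right has no constant term: it is the derivative of
$\e^{2r}$ times a smooth function of $\e^{-r/2}$. Neither has the second,
since $N\varpi$ is determined by the volume form, so that this integral differs
by $o(1)$ from the derivative $v'$ of Step 2. Therefore
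\begin{equation}\label{n}
3n=-2T .
\end{equation}

Inserting \eqref{n} in \eqref{main} gives $E=\frac32V-T=\mathcal{V}$, which is
Theorem \ref{theo2}. As $E$ depends only on $g$ and $T$ only on $\eta$, the
number $V$ depends only on $(g,\eta)$. This completes Theorem \ref{theo1} as
well. \qed

\begin{rem}\label{rem-geo}
If $N=1$, there are no error terms in \eqref{system}, provided $E$ and
$\frac12T$ are replaced by $E(r)$ and by the integral in \eqref{det}.
Eliminating the $m_j$ gives \eqref{ode}. Moreover, Step 2 applies to any gauge
in which \eqref{lapse} and \eqref{AK} hold. In a geodesic one, $n=0$ and
\eqref{main} reads
$\mathcal{V}=\frac32V-\frac1{32}\int_X(R^2-16|\tau|^2)\,\eta\wedge d\eta$. Up
to the normalization of the metric, this is the formula found in the
K\"ahler-Einstein case in \cite[Corollary 1.2]{seshadri}.
\end{rem}

\section*{Appendix: the coefficient of the torsion.}

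The following example is not used in the proof; it checks the constants
independently. Let $M=\{x+iy\in\mathbb{C}^2/\mathbb{Z}^2:|y|<1\}$. Its
Cheng-Yau metric \cite{cheng-yau} is $g=\sum F_{ij}(dx^idx^j+dy^idy^j)$, where
$F(y)$ is the radial solution of $\det(F_{ij})=\e^{3F}$ that blows up on the
unit circle. Put $y=\rho(\cos\theta,\sin\theta)$, $u=dF/d\rho$, and
\[ \eta=\cos\theta\,dx^1+\sin\theta\,dx^2,\qquad
\beta=-\sin\theta\,dx^1+\cos\theta\,dx^2 . \]
With primes now denoting derivatives in $\rho$,
\[ g=u'(d\rho^2+\eta^2)+u\left(\rho\,d\theta^2+\rho^{-1}\beta^2\right),
\qquad \left(\log(uu'/\rho)\right)'=3u . \]
Setting $\rho=1-\e^{-r}$ puts $g$ in a K\"ahler gauge. The structure equations
of the coframe $\theta^1=(d\theta+i\beta)/\sqrt2$ give $R=|\tau|=\frac12$. The
function $u$ has an asymptotic expansion \cite{lee-melrose}, whose first terms
are found from the differential equation:
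\[ u=\e^r-\tfrac14-\tfrac5{16}\e^{-r}+o(\e^{-r}). \]
Let $c=\int_X\eta\wedge d\eta$. Then $\vol B(r)=\frac c2u^2$ and
$N^2=\e^{-2r}u'$, so
\[ V=-\tfrac9{32}\,c,\qquad n=\tfrac5{32}\,c,\qquad T=-\tfrac{15}{64}\,c . \]
This agrees with \eqref{n}. (The coefficient of $dr^2$ displayed in
\cite[Corollary 2.3]{herzlich} gives the same $n$ if $|\tau|^2$ is read there
as $\tr\tau^2$.)

Since $\chi(M)=0$ and $g$ is K\"ahler, the renormalized formula forces
$\mathcal{V}=-\frac12\int_M|W^-|^2\leq0$. Theorem \ref{theo2} gives
$\mathcal{V}=-\frac3{16}c$. The coefficient $\frac52$ would give
$+\frac3{16}c$, or $+\frac{13}{16}c$ with $\tr\tau^2$ in place of $|\tau|^2$,
and both are impossible.

\end{document}
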